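# Pattern universality for convex regularizers in proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regularizers such as SLOPE and Fused Lasso produce patterns of zeros and of exactly tied coefficients. The limit law of these patterns is known when the number of regressors $p$ is fixed. We treat the regime where $p$ is proportional to the sample size $n$. The noise is Gaussian, and the design is generated by i.i.d. sub-gaussian variables, which may be discrete. For a broad class of convex penalties, we show that the estimator solves a denoising problem whose input has a law dominated by $e^{o(n)}$ times the Gaussian law, at every polynomial resolution. The input can therefore be coupled to agree with a Gaussian vector, up to $n^{-K}$, in all but $o(n)$ coordinates. The penalty need not be separable, and the statistic of interest need not be continuous. For Fused Lasso and for SLOPE with subcritical weights, we deduce that the clusters coincide with those of the Gaussian model outside $o(p)$ coordinates, whatever the ratio $p/n$. The cluster sizes of SLOPE follow an explicit mixture of Borel distributions.

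## 1 Introduction

In the linear model $y=X\beta^0+\varepsilon$, we study
$$\hat\beta=\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12|y-X\beta|^2+f(\beta)+\tfrac\kappa2\beta^TC\beta. \tag{1}$$
Here $X=n^{-1/2}\Xi C^{1/2}$, where the $n\times p$ matrix $\Xi$ has i.i.d. standardized entries and $C$ is positive definite. The penalty $f$ is convex, and $\kappa\ge0$ is an optional ridge parameter. When $f$ is a maximum of finitely many linear functions, the set $I(\beta)$ of maximizing functions is the *pattern* of $\beta$. For Lasso it is the sign vector. For Fused Lasso and SLOPE it also records clusters of tied coefficients.

Hejný, Wallin, Bogdan and Kos [1] proved that, for fixed $p$, the pattern $I(\hat\beta)$ converges in law to that of a Gaussian problem. Our normalization of $X$ corresponds to their $\sqrt n$ scaling of the penalty. They showed that pattern convergence does not follow from weak convergence of the error [2], and they proposed its extension to high dimensions as an open direction.

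When $p\asymp n$, much is known about the error. For Gaussian designs it is described by two scalar equations [3, 4, 5], also for SLOPE [6, 7]. Han and Shen [8] transfer to non-Gaussian designs those properties that are detected by a gap of order $n$ in the objective. See also [9] on non-separable message passing and [10] on general convex regularizers. These results concern mainly statistics that tolerate a small perturbation of every coordinate. A few pattern statistics, notably the support size of Lasso, have been reached by separate arguments [5, 8]. The clusters of SLOPE, however, are decided by gaps of order $1/p$.

Our main result, Theorem 2.2, compares $\hat\beta$ with the Gaussian model on arbitrary events, at resolution $n^{-K}$ for any $K$. It does not require the design to have a density, so it covers binary and genotype-valued entries. Corollaries 2.3 and 2.4 give the consequences for patterns. Theorem 4.1 identifies the clusters of Fused Lasso and SLOPE, and Theorem 4.3 computes the SLOPE cluster sizes.

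The proof bounds the joint density of the estimator, its subgradient and its residual. The change of variables to the estimator and subgradient comes from [11, 12]. Kac–Rice bounds of this kind were developed for smooth objectives and Gaussian designs in [13, 14]. For a discrete design we need a local limit theorem for $X^Tr$, where $r$ is the residual. As in Littlewood–Offord theory [15], this requires that $r$ have no arithmetic structure. We show that the noise rules out such structure, for any design and any convex penalty. Auxiliary proofs are in the Appendix.

## 2 Asymptotic distribution in proportional dimension

Write $|\cdot|$ for the Euclidean norm and $\gamma$ for the standard Gaussian measure on $\mathbb R^p$. Given $\tau_*,\zeta_*>0$, define
$$T(Z)=\operatorname*{argmin}_\beta\ \tfrac{\zeta_*}2\big|C^{1/2}(\beta-\beta^0)-\tau_*Z\big|^2+f(\beta)+\tfrac\kappa2\beta^TC\beta .$$
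The *Gaussian model* is $\beta^*=T(Z)$ with $Z\sim\gamma$. Put $u_*(Z)=C^{1/2}(T(Z)-\beta^0)$. The two parameters are determined by the usual state evolution equations
$$\tau_*^2=\sigma^2+\frac{\mathbb E|u_*|^2}{n},\qquad \zeta_*=1-\frac{\mathbb E\langle Z,u_*\rangle}{n\tau_*}. \tag{2}$$
For fixed $p$, the relevant values are $\tau_*=\sigma$ and $\zeta_*=1$, as in [1].

**Assumption A.** The constants $\sigma>0$ and $L,K\ge1$ do not depend on $n$.

1. $p\le Ln$. The entries $\xi_{ij}$ of $\Xi$ are i.i.d. with mean $0$, variance $1$ and $\mathbb Ee^{\xi_{ij}^2/L^2}\le2$. The noise $\varepsilon\sim\mathcal N(0,\sigma^2\mathbb I_n)$ is independent of $\Xi$.
2. $f$ is finite and convex, and all its subgradients $v$ satisfy $\|C^{-1/2}v\|_3\le Ln^{5/12}$. Also $\kappa\le L$ and $\kappa\|C^{1/2}\beta^0\|_3\le Ln^{5/12}$.
3. Either $\kappa\ge n^{-K}$, or $p\le(1-1/L)n$.
4. The numbers $\tau_*,\zeta_*\in[1/L,L]$ satisfy (2) up to an error $e_n$, where $n^{-1/12}\le e_n\to0$.

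For $C=\mathbb I$, the subgradient condition holds for Lasso, SLOPE and Fused Lasso with bounded weights. It also holds for $\sqrt d$ times the nuclear norm on $d\times d$ matrices. The ridge in condition 3 may be as small as any power of $n$, and Section 4 removes it for Fused Lasso and SLOPE. Condition 4 is automatic for the usual norms.

**Proposition 2.1.** *Let $p\le Ln$ and $\kappa\le L$, and let the eigenvalues of $C$ lie in $[1/L,L]$. Let $f$ be a norm with $f\ge\|\cdot\|_1/L$, and let $f(\beta^0)\le Ln$ and $|\beta^0|^2\le Ln$. Then (2) has a solution bounded above and below by positive constants depending only on $\sigma,L$.*

The proof is in Appendix A.3. Now define
$$\hat Z=\frac{\zeta_*C(\hat\beta-\beta^0)+X^T(y-X\hat\beta)}{\zeta_*\tau_*}\quad\text{multiplied on the left by }C^{-1/2}.$$
The optimality condition for (1) says exactly that $\hat\beta=T(\hat Z)$.

**Theorem 2.2.** *Under Assumption A, for large $n$ and every Borel set $B\subset\mathbb R^p$,*
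$$\mathbb P[\hat Z\in B]\le e^{O(n\sqrt{e_n})}\,\gamma(B^+)+n^{-K}, \tag{3}$$
*where $B^+$ is the closed $n^{-K}$-neighborhood of $B$. If $p\le(1-1/L)n$, then (3) holds with $B$ in place of $B^+$. Moreover, $\langle\varepsilon,y-X\hat\beta\rangle/n-\sigma^2\zeta_*\to0$ in probability.*

If (2) holds exactly, the factor in (3) is $\exp O(n^{23/24})$. The neighborhood cannot be dropped in general. Indeed, for a discrete design with $p>n$, the vector $\hat Z$ lies in a countable union of Lipschitz images of $\mathbb R^n$, which is a null set.

Since $u_*$ is $\tau_*$-Lipschitz, Gaussian concentration and (3) give state evolution for Lipschitz statistics. The theorem also applies directly to patterns.

**Corollary 2.3.** *Let $f$ be polyhedral and let $p\le(1-1/L)n$. Under Assumption A, every set of patterns $\mathcal A$ satisfies*
$$\mathbb P[I(\hat\beta)\in\mathcal A]\le e^{o(n)}\,\mathbb P[I(\beta^*)\in\mathcal A]+n^{-K}.$$

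*Proof.* Take $B=\{Z:I(T(Z))\in\mathcal A\}$. ∎

Thus every pattern statistic that concentrates exponentially in the Gaussian model has the same limit for $\hat\beta$. The next corollary holds for all ratios $p/n$.

**Corollary 2.4.** *Under Assumption A, there is a coupling of the data with $Z\sim\gamma$ such that*
$$\mathbb E\,\#\{j:|\hat Z_j-Z_j|>n^{-K}\}=O(ne_n^{1/4}).$$

*Proof.* Section 3.4 constructs an event $\mathcal G$ of probability at least $1-n^{-K}$ and a vector $\tilde Z$ with $|\tilde Z-\hat Z|\le n^{-K}$ on $\mathcal G$. Given $\mathcal G$, the vector $\tilde Z$ has density at most $e^{O(n\sqrt{e_n})}$ with respect to $\gamma$.

Marton's inequality [19] states that a law with relative entropy $H$ with respect to a product measure on $\mathbb R^p$ can be coupled to it with expected Hamming distance at most $\sqrt{pH/2}$. Apply it on $\mathcal G$, and draw $Z$ independently on the complement. ∎

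## 3 Density and subdifferential

This section proves Theorem 2.2. Implied constants and small constants $c>0$ depend only on $\sigma,L,K$. An event is *overwhelming* if its complement has probability $O(e^{-c\log^2n})$. Polynomially many such events hold simultaneously with overwhelming probability.

### 3.1 A perturbed problem

We use the variable $u=C^{1/2}(\beta-\beta^0)$ and from now on write $X=n^{-1/2}\Xi$. Let $F(u)$ be the sum of the two penalties in (1). Every subgradient of $F$ at $u$ has the form
$$z^0+\kappa u,\qquad \|z^0\|_3\le2Ln^{5/12}. \tag{4}$$
Put $s_*=\zeta_*\tau_*$, $R=3L$ and $\eta=n^{-2K-3}$. Let $g\sim\gamma$ be independent of the data. For $t\in[0,n^2]$, define $F_t(u)=F(u)+t|u|^2/2$ on the ball $|u|\le R\sqrt n$, and $F_t=\infty$ outside it. Let $u_t$ be the minimizer of least norm of
$$\tfrac12|\varepsilon-Xu|^2+F_t(u)-\eta\langle g,u\rangle,$$
and set
$$r_t=\varepsilon-Xu_t,\qquad z_t=X^Tr_t+\eta g\in\partial F_t(u_t).$$

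By standard sub-gaussian bounds [17, Theorem 4.4.5] and the smallest singular value bound of [16], the following event $\Omega$ is overwhelming:
$$\|X\|_{op}\lesssim1,\quad \lambda_{\min}(X^TX)+\kappa\ge n^{-K},\quad \big||\varepsilon|/\sqrt n-\sigma\big|\le n^{-1/4},\quad \|X^T\varepsilon\|_\infty\le\log n,\quad |g|\le n.$$
On $\Omega$ we have $|r_t|,|z_t|\le A\sqrt n$ for a constant $A$.

To a triple $(u,z,r)$ we attach the numbers
$$s=\frac{|r|}{\sqrt n},\qquad \tau=\sqrt{\sigma^2+\frac{|u|^2}n},\qquad \zeta=\frac s\tau,\qquad m=s+\frac{\langle z,u\rangle}{ns}.$$
Fix the constants
$$t_1=\frac1{16L^6},\qquad s_0=\frac14\min\Big\{\frac1{L^2},\frac\sigma{1+2L/t_1}\Big\},\qquad m_0=\frac{\sigma^2}{4\sqrt{\sigma^2+R^2}}.$$
A further constant $D$ is chosen in Lemma 3.3. The triple is *regular* if
$$s\ge s_0,\qquad m\ge m_0,\qquad \|u\|_3+\|z\|_3\le Dn^{5/12}.$$
It is *strongly regular* if these inequalities hold with $2s_0$, $2m_0$ and $D/2$.

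### 3.2 The residual has no arithmetic structure

Let $\xi,\xi'$ be independent copies of an entry of $\Xi$. By the Paley–Zygmund inequality, there is a constant $M_0$ such that the event $\{|\xi|,|\xi'|\le M_0,\ |\xi-\xi'|\ge1\}$ has probability $\nu\ge c$. Let $\chi(\omega)$ be the expectation of $1-\cos(\omega(\xi-\xi'))$ restricted to this event. Then $0\le\chi\le2$, the function $\chi$ is $O(1)$-Lipschitz, and $\chi(k\omega)\le k^2\chi(\omega)$ for integers $k$.

A regular triple is *admissible* if $|u|\le R\sqrt n$, if $|r|,|z|\le A\sqrt n$, and if
$$\|r\|_\infty\le\log n,\qquad \sum_{i=1}^n\chi(\omega r_i)\ge c_1n\min(\omega^2,1)\quad\text{for all }|\omega|\le1/\eta. \tag{5}$$

**Lemma 3.1.** *There is $c_1>0$ such that, for each $t$, with overwhelming probability the triple $(u_t,z_t,r_t)$ is admissible whenever it is regular.*

*Proof.* Drop the subscript $t$. Let $u^{(i)}$ be the minimizer computed without observation $i$. Comparing the full objective at $u$ and at $u^{(i)}$ gives $|r_i|\le|\varepsilon_i-(Xu^{(i)})_i|$. The vector $u^{(i)}$ has norm at most $R\sqrt n$ and is independent of observation $i$. This proves the first bound in (5).

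For the second bound, condition on $X$ and $g$. By monotonicity of $\partial F_t$, the map $\varepsilon\mapsto r$ is $1$-Lipschitz. Fix $\omega>0$ and define
$$V_i(\varepsilon)=\int_0^{r_i}\chi(\omega a)\,da .$$
Then $V$ is $2$-Lipschitz, $|V|\le2|r|$, and
$$|V_i-\nu r_i|\le1/\omega,\qquad \operatorname{div}V\le\sum_i\chi(\omega r_i).$$
For $0<\theta\le1/4$, the map $\varepsilon\mapsto\varepsilon-\theta V$ is a bi-Lipschitz bijection. Changing variables in the Gaussian integral gives
$$\mathbb E\Big[\det(\mathbb I-\theta\nabla V)\exp\Big(\frac{\theta\langle\varepsilon,V\rangle}{\sigma^2}-\frac{\theta^2|V|^2}{2\sigma^2}\Big)\Big]=1.$$
The determinant is at least $\exp(-\theta\operatorname{div}V-4\theta^2n)$. By Markov's inequality, with probability at least $1-e^{-\theta^2n}$,
$$\sum_i\chi(\omega r_i)\ge\frac{\nu\langle\varepsilon,r\rangle-\sqrt n|\varepsilon|/\omega}{\sigma^2}-\theta\Big(\frac{2|r|^2}{\sigma^2}+5n\Big).$$

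On $\Omega$, a regular triple satisfies
$$\langle\varepsilon,r\rangle=nsm-\eta\langle g,u\rangle\ge ns_0m_0-1. \tag{6}$$
Choose a small constant $\theta$ and a large constant $\omega_0\ge1$. Then $\sum_i\chi(\omega r_i)\ge cn$ for each $\omega\ge\omega_0$, outside an event of exponentially small probability. The sum is $O(n)$-Lipschitz in $\omega$. A union bound over a grid of mesh $1/n$ therefore covers all of $[\omega_0,1/\eta]$. For $0<\omega<\omega_0$, use $\chi(\omega r_i)\ge k^{-2}\chi(k\omega r_i)$ with $k=\lceil\omega_0/\omega\rceil$. ∎

### 3.3 The density bound

**Proposition 3.2.** *Fix $t$ and $\delta\in(0,1]$, and let $\zeta',s'$ lie between two positive constants. Put $Z'=(\zeta'u_t+z_t)/s'$. Let $\mathcal E$ be the event that $|g|\le n$, that $(u_t,z_t,r_t)$ is admissible, and that $|\zeta-\zeta'|+|s-s'|\le\delta$. Then, for every Borel set $B$,*
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\,\mathbf 1\{Z'\in B\}\,e^{\frac n2(m/\sigma-\sigma/\tau)^2}\Big]\le e^{O(n^{3/4}\log n+\delta n)}\,\gamma(B).$$

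*Proof.* **Step 1: change of variables.** Parametrize the graph of $\partial F_t$ by $x\in\mathbb R^p$ through $u=\operatorname{prox}_{F_t}(x)$ and $z=x-u$. For almost every $x$, the derivative $J$ of the proximal map exists and is symmetric with eigenvalues in $[0,1]$.

Given $X$, the Lipschitz map $(x,r)\mapsto(r+Xu,\ z-X^Tr)$ sends $(u_t+z_t,r_t)$ to $(\varepsilon,\eta g)$. Its Jacobian has absolute value
$$Q=\det(\mathbb I-J+X^TXJ).$$
Let $\phi_a$ denote the density of $\mathcal N(0,a^2\mathbb I)$ in the relevant dimension. By the area formula, the law of $(u_t+z_t,r_t)$ restricted to $\{|g|\le n\}$ has density at most $\mathbb E[QW]$, where
$$W=\phi_\sigma(r+Xu)\,\phi_\eta(z-X^Tr)\,\mathbf 1\{|z-X^Tr|\le n\eta\}.$$
From here on, $(u,z,r)$ is a fixed admissible triple and only $X$ is random. In particular $s,\tau,\zeta\asymp1$ and $m=O(1)$.

**Step 2: a bound on $\mathbb EW$.** We claim that
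$$\mathbb EW\le e^{O(n^{3/4}\log n)}\,W_0,\qquad W_0=(2\pi\tau^2)^{-n/2}e^{-nm^2/2\sigma^2}\phi_s(z). \tag{7}$$
Put $\mu=\langle z,u\rangle/|r|^2$, so that $m=s(1+\mu)$. When $W\ne0$,
$$|r+Xu|^2=nm^2+|Xu-\mu r|^2+O(1),\qquad \langle z,X^Tr\rangle=|z|^2+O(1).$$
Let $\psi(a)=e^{-a^2/2\sigma^2}+1/n$, and note that $\log\psi$ is $O(\sqrt{\log n})$-Lipschitz. We obtain
$$\mathbb EW\lesssim\frac{e^{-nm^2/2\sigma^2-|z|^2/s^2}}{(2\pi\sigma^2)^{n/2}}\;\mathbb E\Big[e^{\langle z,X^Tr\rangle/s^2}\prod_i\psi\big((Xu)_i-\mu r_i\big)\prod_j\phi_\eta\big(z_j-(X^Tr)_j\big)\Big].$$
We treat the three factors inside the expectation in turn.

The first factor is $\exp\sum_{ij}\alpha_{ij}\xi_{ij}$, where $\alpha_{ij}=r_iz_j/(s^2\sqrt n)=o(1)$. Its expectation is
$$\exp\Big(\tfrac12\sum\alpha_{ij}^2+O\Big(\sum|\alpha_{ij}|^3\Big)\Big)=\exp\Big(\frac{|z|^2}{2s^2}+O(n^{3/4}\log n)\Big).$$
Let $\mathbb P_1$ be the law tilted by this factor. Under $\mathbb P_1$ the entries are independent, with means $\alpha_{ij}+O(\alpha_{ij}^2)$, variances $1+O(|\alpha_{ij}|)$ and bounded third absolute moments.

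For the second factor, use Hölder's inequality and $\|u\|_3,\|z\|_3\lesssim n^{5/12}$. Under $\mathbb P_1$, the variable $(Xu)_i-\mu r_i$ has mean $O(r_i^2n^{-1/4})$ and variance $|u|^2/n+O(|r_i|n^{-1/4})$. The third absolute moments of its centered summands add up to $O(n^{-1/4})$. Since $\psi$ has three bounded derivatives, Lindeberg replacement gives
$$\mathbb E_1\psi\big((Xu)_i-\mu r_i\big)\le\sigma/\tau+O\big((1+r_i^2)n^{-1/4}\big).$$
The rows are independent, so the second factor has $\mathbb P_1$-expectation at most $(\sigma/\tau)^ne^{O(n^{3/4})}$.

Let $\mathbb P_2$ be $\mathbb P_1$ tilted by the second factor. The rows remain independent. Given columns $1,\dots,j-1$, the entries of column $j$ are therefore independent. Each has a density with respect to the law of $\xi$ whose logarithm is Lipschitz with constant
$$\vartheta_j\lesssim(|z_j|+|u_j|)\log n/\sqrt n=o(1).$$
This holds for every value of the earlier columns, because averaging over the later columns preserves the log-Lipschitz bound on $\psi$. The local limit bound of Lemma A.1, which uses (5), now gives
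$$\mathbb E_2\big[\phi_\eta(z_j-(X^Tr)_j)\,\big|\,\text{columns }1,\dots,j-1\big]\le(2\pi s^2)^{-1/2}e^{O(\vartheta_j+n^{-1/2})}.$$
Since $\sum_j\vartheta_j\lesssim\sqrt n\log n$, successive conditioning proves (7).

**Step 3: the determinant.** Lemma A.2 gives, for $q\ge1$,
$$\|Q\|_{L^q}\le e^{O(\sqrt{qn})}\,e^{n(\zeta'-1-\log\zeta')}\det(\mathbb I-J+\zeta'J).$$
By Hölder's inequality,
$$\mathbb E[QW]\le\|Q\|_{L^q}(\sup W)^{1/q}(\mathbb EW)^{1-1/q}.$$
We have $\sup W\le e^{O(n\log n)}$ and $W_0\ge e^{-O(n)}$. With $q=n^{1/3}$, this yields
$$\mathbb E[QW]\le e^{O(n^{3/4}\log n)}\,e^{n(\zeta'-1-\log\zeta')}\det(\mathbb I-J+\zeta'J)\,W_0. \tag{8}$$

**Step 4: integration.** The definitions of $\tau,\zeta,m$ give
$$-\frac{|z|^2}{2s^2}=-\frac{|\zeta u+z|^2}{2s^2}+n\Big(\frac{m-s}\tau+\frac12-\frac{\sigma^2}{2\tau^2}\Big).$$
Substitute this into $W_0$. Using $\zeta=s/\tau$, we get the identity
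$$e^{n(\zeta-1-\log\zeta)}W_0=(2\pi es^2)^{-n/2}\,\phi_s(\zeta u+z)\,e^{-\frac n2(m/\sigma-\sigma/\tau)^2}.$$
Exchanging $(\zeta,s)$ and $(\zeta',s')$ costs a factor $e^{O(\delta n)}$. Hence (8) becomes
$$\mathbb E[QW]\,e^{\frac n2(m/\sigma-\sigma/\tau)^2}\le e^{O(n^{3/4}\log n+\delta n)}\,(2\pi es'^2)^{-n/2}\;\phi_1(Z')\,\frac{\det(\mathbb I-J+\zeta'J)}{s'^{\,p}}.$$
The ball $|r|\le(s'+\delta)\sqrt n$ has volume at most $(2\pi e(s'+\delta)^2)^{n/2}$. The last fraction is the Jacobian of the bi-Lipschitz map $x\mapsto Z'$. Integrating in $r$ and $x$ proves the proposition. ∎

### 3.4 Convergence to the Gaussian model

Proposition 3.2 applies only to regular triples. We now show that regularity improves itself, and then propagate it from $t=n^2$ down to $t=0$.

**Lemma 3.3.** *For a suitable constant $D$ and each $t$, the following holds with overwhelming probability. If $(u_t,z_t,r_t)$ is regular, then it is strongly regular and $m=\sigma^2/\tau+O(n^{-1/12})$. If in addition $t=0$, then $|s-s_*|+|\tau-\tau_*|\lesssim\sqrt{e_n}$.*

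*Proof.* By Lemma 3.1 we may assume that the triple is admissible. Cover the possible values of $(\zeta,s)$ by $O(n^2)$ points $(\zeta',s')$ at precision $1/n$. For each of them, let $u^\circ$ be the deterministic minimizer of $\zeta'|u|^2/2+F_t(u)$.

Call $Z$ *typical* if both of the following hold:

- $|Z|^2\le2Ln$ and $\|Z\|_3\le n^{5/12}$;
- each of $|u_*(Z)|^2$, $\langle Z,u_*(Z)\rangle$ and $\langle Z,u^\circ\rangle$ is within $n^{11/12}$ of its mean.

Gaussian concentration, with polarization for the middle term, shows that the atypical set has $\gamma$-measure $O(e^{-cn^{5/6}})$. Apply Proposition 3.2 to this set and to $B=\mathbb R^p$. Since $n^{5/6}\gg n^{3/4}\log n$, with overwhelming probability $Z'$ is typical and $m=\sigma^2/\tau+O(n^{-1/12})$. In particular $m\ge2m_0$.

By (4), we have $z=z^0+(\kappa+t+t')u$. The multiplier $t'\ge0$ vanishes unless $|u|=R\sqrt n$. Hence
$$u=\frac{s'Z'-z^0}{\zeta'+\kappa+t+t'},\qquad z=s'Z'-\zeta'u.$$
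So $\|u\|_3+\|z\|_3\le(D/2)n^{5/12}$ for a constant $D$ determined by $s_0,A,R,\sigma,L$. We take $D\ge1$.

It remains to control $s$ and $\tau$. Put $u_*=u_*(Z')$ and $z_*=s_*Z'-\zeta_*u_*\in\partial F(u_*)$. The estimate for $m$, and equations (2), give respectively
$$\langle Z',u\rangle/n=\tau-s+O(e_n),\qquad \langle Z',u_*\rangle/n=\tau_*-s_*+O(e_n). \tag{9}$$
Since $|u_*|\le2L\sqrt n$, monotonicity of $\partial F$ yields
$$\langle z-z_*,u-u_*\rangle\ge(t+t')\langle u,u-u_*\rangle\ge-L^2tn.$$
The vectors $(\sigma,u/\sqrt n)$ and $(\sigma,u_*/\sqrt n)$ have lengths $\tau$ and $\tau_*+O(e_n)$. Let $\theta$ be the angle between them. Expanding the left side above with (9), we obtain
$$(s-s_*)^2+(s\tau_*+s_*\tau)(1-\cos\theta)\le L^2t+O(e_n). \tag{10}$$
The two vectors have the same first coordinate, so $|\sigma/\tau-\sigma/\tau_*|\le\theta+O(e_n)$. This proves the assertion for $t=0$.

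For $t\le t_1$, inequality (10) and $s_*\ge L^{-2}$ give $s\ge2s_0$. For $t>t_1$, strong convexity gives $|u-u^\circ|\le s'|Z'|/t_1$. Then (9) and typicality imply
$$\sigma-s\le\tau-s\le2Ls/t_1+o(1),$$
and again $s\ge2s_0$. ∎

*Proof of Theorem 2.2.* Work on $\Omega$. At $t=n^2$, strong convexity and (4) give $|u_t|\le1/n$. Thus $r_t=\varepsilon+O(1/n)$ and $z_t=X^T\varepsilon+O(1/n)$ in norm, and the triple is regular.

Strong convexity also gives $|u_t-u_{\bar t}|\le n^K|t-\bar t|R\sqrt n$. On a grid of mesh $n^{-K-2}$, strong regularity at one point therefore implies regularity at the next. Lemmas 3.1 and 3.3 hold at all grid points simultaneously, on an overwhelming event $\mathcal G\subset\Omega$. By downward induction, on $\mathcal G$ the triple at $t=0$ is admissible and
$$|s-s_*|+|\tau-\tau_*|\lesssim\sqrt{e_n}.$$
In particular, the ball constraint is inactive at $t=0$.

Put $\tilde Z=(\zeta_*u_0+z_0)/s_*$. Proposition 3.2, with $(\zeta',s')=(\zeta_*,s_*)$ and $\delta=O(\sqrt{e_n})$, gives
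$$\mathbb P[\mathcal G,\ \tilde Z\in B]\le e^{O(n\sqrt{e_n})}\gamma(B).$$
Removing the term $\eta\langle g,u\rangle$ moves the minimizer by at most $n^K\eta|g|\le n^{-K-2}$. Hence $|\tilde Z-\hat Z|\le n^{-K}$ on $\mathcal G$, which proves (3). The last assertion of the theorem follows from the identity in (6), because $sm-\sigma^2\zeta_*\to0$ on $\mathcal G$.

Finally, let $p\le(1-1/L)n$. Then $\lambda_{\min}(X^TX)\ge c$ with overwhelming probability [16]. Given $X$, the vector $\hat Z$ is a function of $X^T\varepsilon$. On $\mathcal G$, the vector $\tilde Z$ is the same function of $X^T\varepsilon+\eta g$. These two Gaussian inputs have total variation distance $O(\eta^2\sqrt p)$, so no enlargement of $B$ is needed. ∎

## 4 Examples

In this section $C=\mathbb I$ and **$\kappa=0$**. We assume condition 1 of Assumption A, together with $p\ge n/L$ and $|\beta^0|^2\le Ln$. The estimator $\hat\beta$ is any measurable choice of minimizer. Let $(\tau_*,\zeta_*)$ be given by Proposition 2.1. Then
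$$\beta^*=\operatorname{prox}_f(w)/\zeta_*,\qquad w=\zeta_*(\beta^0+\tau_*Z).$$
We consider two penalties.

*Fused Lasso.* Here $f(\beta)=a\|\beta\|_1+\sum_ia_i|\beta_{i+1}-\beta_i|$, with $a,a_i\in[1/L,L]$. A *cluster* is a maximal run of equal nonzero coefficients.

*SLOPE.* Here $f(\beta)=\sum_i\Lambda(i/p)|\beta|_{(i)}$, where $\Lambda\in C^1[0,1]$, $\Lambda>0$ and $\Lambda'<0$. A *cluster* is a maximal set of coefficients with the same nonzero magnitude. Suppose that the empirical law of $\beta^0$ and the pair $(\tau_*,\zeta_*)$ converge, as they do along subsequences. The average density of the variables $|w_j|$ then converges to a density $h$, with tail function $H(x)=\int_x^\infty h$. Put
$$\rho(x)=|\Lambda'(H(x))|\,h(x).$$
We assume that the weights are *subcritical*, meaning $\sup\rho<1$. A sufficient condition is $\sup|\Lambda'|<\sqrt{\pi/2}\,\lim\zeta_*\tau_*$. The function $x-\Lambda(H(x))$ has derivative $1-\rho(x)$, so it has a unique zero $x_0>0$.

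**Theorem 4.1.** *For both penalties, $\hat\beta$ and $\beta^*$ can be coupled so that the following holds for all but $o_P(p)$ indices $j$: either $\hat\beta_j=\beta^*_j=0$, or $j$ belongs to the same cluster in $\hat\beta$ as in $\beta^*$.*

To prove this, let $\tilde\beta$ be the estimator (1) with $\kappa=n^{-20}$. It satisfies Assumption A with $K=20$ and the same $\tau_*,\zeta_*$. Put
$$\tilde w=\zeta_*\tilde\beta+X^T(y-X\tilde\beta),\qquad\text{so that}\qquad \operatorname{prox}_f(\tilde w)=(\zeta_*+\kappa)\tilde\beta .$$
By Corollary 2.4, we can couple so that $|\tilde w_j-w_j|=O(n^{-20})$ outside a set $\mathcal B$ with $\mathbb E|\mathcal B|=o(p)$.

Call $j$ *stable* if one of the following holds simultaneously for all $w'$ with $\|w'-\tilde w\|_\infty\le n^{-3}$:

- coordinate $j$ vanishes in both $\operatorname{prox}_f(w')$ and $\beta^*$;
- it has the same cluster in both, with the same signs.

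**Lemma 4.2.** *All but $o_P(p)$ indices are stable. The expected fraction of indices in clusters of $\beta^*$ of size greater than $M$ tends to zero as $n\to\infty$ and then $M\to\infty$.*

The lemma is proved for each penalty below.

*Proof of Theorem 4.1.* Let $U$ be the span of the signed indicators of the stable clusters and of the unit vectors at the unstable indices. We call these generators *blocks*. They have disjoint supports.

We first show that $\hat\beta\in U$ with probability tending to one. Let $\hat z=X^T(y-X\hat\beta)$ and $\tilde z=\tilde w-\operatorname{prox}_f(\tilde w)$. These are subgradients of $f$ at $\hat\beta$ and $\tilde\beta$. Monotonicity gives $|X(\hat\beta-\tilde\beta)|^2\le\kappa|\hat\beta|^2/4$. Also $|\hat\beta|,|\tilde\beta|\lesssim|y|^2$. Hence $|\hat z-\tilde z|\lesssim n^{-9}$ with overwhelming probability.

Write $\hat\beta$ as a positive combination of the signed indicators $d\in\{0,\pm1\}^p$ of its level sets $\{j:|\hat\beta_j|\ge b\}$. Both penalties are additive on this decomposition, so $\langle\hat z,d\rangle=f(d)$ for each $d$. Let $w'=\tilde w+n^{-3}d$ and $z'=w'-\operatorname{prox}_f(w')$. The vectors $z'$ and $\tilde z$ are the projections of $w'$ and $\tilde w$ onto $\partial f(0)$. The two projection inequalities give
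$$|z'-\tilde z|^2\le n^{-3}\langle d,z'-\tilde z\rangle\le n^{-3}\langle d,\hat z-\tilde z\rangle\lesssim n^{-11}.$$
Thus $d$ is within $o(1)$ of $n^3(\operatorname{prox}_f(w')-\operatorname{prox}_f(\tilde w))$, which lies in $U$. Since $d$ and the blocks have entries in $\{0,\pm1\}$, this forces $d\in U$. Hence $\hat\beta\in U$.

Next we count dimensions. Let $\hat N$ and $N^*$ be the numbers of clusters of $\hat\beta$ and $\beta^*$. The map $\varepsilon\mapsto X\hat\beta$ is $1$-Lipschitz. Almost everywhere on the set where it takes values in a given subspace, its derivative has range in that subspace. So its divergence is at most $\hat N$. Stein's identity and the last assertion of Theorem 2.2 give
$$\mathbb E\hat N\ge n-\sigma^{-2}\,\mathbb E\langle\varepsilon,y-X\hat\beta\rangle=n(1-\zeta_*)+o(n).$$
Here $|y-X\hat\beta|\le|y|$ supplies uniform integrability.

The derivative of $\operatorname{prox}_f$ is almost everywhere the projection onto the span of the signed cluster indicators. Stein's identity and (2) therefore give $\mathbb EN^*=n(1-\zeta_*)$. By Lemma 4.2, $\mathbb E(\dim U-\hat N)\le o(p)$.

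When $\hat\beta\in U$, every cluster of $\hat\beta$ is a union of blocks. So $\dim U-\hat N\ge0$, and at most $2(\dim U-\hat N)=o_P(p)$ blocks fail to be clusters of $\hat\beta$. By the second part of Lemma 4.2, these blocks contain $o_P(p)$ indices. ∎

### 4.1 Fused Lasso

*Proof of Lemma 4.2.* The proximal map moves each coordinate by at most $3L$. Call the edge $(i,i+1)$ a *cut* if $|w_{i+1}-w_i|>6L+1$. At a cut, the output jumps in the same direction as the input, also after a small perturbation of $w_i,w_{i+1}$. The corresponding term of $f$ can then be replaced by a linear function, and the problem splits there. The two ends of the path also count as cuts.

Given $w_1,\dots,w_i$, the next edge is a cut with probability at least $c$, and the same holds in the reverse direction. So an index has cuts within distance $M$ on both sides with probability at least $1-2(1-c)^M$. This bounds the cluster sizes.

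Between two such cuts, the pattern is constant on the cells of an arrangement of $O_M(1)$ hyperplanes. The Gaussian input lies within $O_M(n^{-3})$ of one of them with probability $O_M(n^{-3})$. Finally, each element of $\mathcal B$ meets $O(M)$ windows. The expected fraction of unstable indices is thus at most
$$2(1-c)^M+O_M\big(n^{-3}+\mathbb E|\mathcal B|/p\big).$$
Let $n\to\infty$ and then $M\to\infty$. ∎

### 4.2 SLOPE

*Proof of Lemma 4.2.* Put $d_l=|w|_{(l)}-\Lambda(l/p)$. The sorted magnitudes of $\operatorname{prox}_f(w)$ are the positive part of the nonincreasing least squares fit of $(d_l)$, and the signs are those of $w$ [20].

Choose an index $j$ uniformly at random. Condition on $|w_j|=x\notin\{0,x_0\}$, and let $i$ be its rank. The other magnitudes are independent, with uniformly bounded and uniformly Lipschitz densities whose average tends to $h$. So $i/p\to H(x)$, and the points $ph(x)(|w_l|-x)$, $l\ne j$, converge to a unit Poisson process. Consequently,
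$$\big(ph(x)(d_i-d_{i+l})\big)_{l\in\mathbb Z}\ \Rightarrow\ (S_l)_{l\in\mathbb Z} \tag{11}$$
in finite-dimensional distributions. Here $S$ is a two-sided random walk with steps $E_l-\rho(x)$, and the $E_l$ are standard exponential.

Moreover, for some $c_x>0$, with probability tending to one as $n\to\infty$ and then $M\to\infty$,
$$p\,(d_i-d_{i+l})/l\ge c_x\qquad\text{for all }|l|\ge M. \tag{12}$$
For $|l|$ below a small multiple of $p$, this follows from $\rho(x)<1$ and Chernoff bounds on the number of points near $x$. These bounds are summable in $l$. For larger $|l|$, it follows from the Glivenko–Cantelli theorem and the strict monotonicity of $x-\Lambda(H(x))$.

The fit has a break after $l$ exactly when every average of $d$ over an interval ending at $l$ exceeds every average over an interval starting at $l+1$. By (12), only intervals of bounded length matter near $i$, with probability arbitrarily close to one. The limit in (11) has no ties. Hence the level set containing $i$ converges in law to the level set containing $0$ in the nondecreasing fit of $S$. That set is finite, because $S$ has positive drift. The fitted value tends to $x-\Lambda(H(x))$. So the level set is a cluster if $x>x_0$, and it is set to zero if $x<x_0$.

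It remains to account for $\mathcal B$. Sort into one list all the $|w_l|$ together with the $|\tilde w_l|$, $l\in\mathcal B$. Mark the $2|\mathcal B|$ entries whose index lies in $\mathcal B$. By the discrete Hardy–Littlewood maximal inequality, all but $O(|\mathcal B|/\delta)$ places have the following property: every interval of the list containing that place has marked fraction at most $\delta$. If $\delta=\delta_n\to0$ slowly, the place of $|w_j|$ has this property with probability tending to one.

In that case, passing from $w$ to any allowed $w'$ has three effects:

- Any fixed number of nearest neighbors of $j$ keep their indices, with probability tending to one.
- The rank of $j$ changes by $o_P(p)$.
- Up to $O(n^{-3})$, the $l$-th neighbor of $j$ lies between its former neighbors of orders $(1\pm3\delta_n)l$.

Therefore (11) holds for $w$ and all $w'$ with the same limiting walk, and (12) holds uniformly in $w'$. Thus $j$ is stable with probability tending to one. ∎

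The Borel distribution with parameter $\rho<1$ is
$$b_\rho(k)=e^{-k\rho}\frac{(k\rho)^{k-1}}{k!},\qquad k\ge1.$$
Its mean is $1/(1-\rho)$.

**Theorem 4.3.** *Under the SLOPE assumptions above, let $N_k$ be the number of clusters of $\hat\beta$ of size $k$. Then*
$$\frac{N_k}p\ \longrightarrow\ \int_{x_0}^\infty(1-\rho(x))\,b_{\rho(x)}(k)\,h(x)\,dx\qquad\text{in probability.}$$

The fit of $S$ also describes a one-dimensional gravitating sticky gas, for which related exact formulas are known [21, 22]. We give a direct computation.

*Proof.* By Theorem 4.1, it suffices to treat $\beta^*$. Two independent random indices give independent limits in (11), so the counts concentrate by Chebyshev's inequality. It remains to show that $\{1,\dots,k\}$ is a level set of the fit of $S$ with probability $(1-\rho)b_\rho(k)$.

Let $\bar S$ be the average of $S_1,\dots,S_k$. The event is the intersection of three conditions:

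1. All prefix averages within the set are at least $\bar S$.
2. All averages over intervals starting at $k+1$ exceed $\bar S$.
3. All averages over intervals ending at $0$ are below $\bar S$.

Condition 1 implies $S_k\le\bar S\le S_1$. Condition 2 reads $E_{k+1}>\bar S-S_k+\rho+Y$. Here $Y\ge0$ is a finite function of the later steps, and its law does not depend on $k$. Given the interior steps, condition 2 therefore has probability $c(\rho)e^{-(\bar S-S_k)}$. Likewise, condition 3 has probability $c(\rho)e^{-(S_1-\bar S)}$, independently.

The interior steps have density $e^{-(S_k-S_1)-(k-1)\rho}$. The product of the three factors is the constant $c(\rho)^2e^{-(k-1)\rho}$.

Condition 1 says that the increasing vector $(S_l+\rho l)_{l\le k}$, once centered, lies in the centered permutohedron of $\rho(1,\dots,k)$. In its first $k-1$ coordinates, this polytope has volume $\rho^{k-1}k^{k-2}$ [23]. Ordering divides the volume by $k!$, and passing to spacings multiplies it by $k$. So the required probability is $c'(\rho)b_\rho(k)$.

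The index $0$ lies in exactly one finite level set. By stationarity, $\sum_kk\,c'(\rho)b_\rho(k)=1$, and hence $c'(\rho)=1-\rho$. ∎

## 5 Discussion

In proportional dimension, the Gaussian model determines the exact ties in the estimator as well as its error. The comparison holds for non-separable penalties and discrete designs. For SLOPE, it shows that subcritical weights produce a number of small clusters proportional to $p$, whose law does not depend on the distribution of the design entries.

Several questions remain open. We use Gaussian noise and independence of the entries of $\Xi$, whereas the fixed-$p$ theory of [1] needs neither. For a general penalty with $p\ge n$, Theorem 2.2 requires a polynomially small ridge, which we removed only in the two examples. Supercritical SLOPE weights are covered by Theorem 2.2 and Corollary 2.4, but we have not described their clusters. We make no claim that the exponent $23/24$ is sharp.

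## References

1. I. Hejný, J. Wallin, M. Bogdan, M. Kos. Unveiling low-dimensional patterns induced by convex non-differentiable regularizers. arXiv:2405.07677.
2. K. Knight, W. Fu. Asymptotics for lasso-type estimators. *Ann. Statist.* 28 (2000).
3. M. Bayati, A. Montanari. The LASSO risk for Gaussian matrices. *IEEE Trans. Inform. Theory* 58 (2012).
4. C. Thrampoulidis, E. Abbasi, B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. *IEEE Trans. Inform. Theory* 64 (2018).
5. M. Celentano, A. Montanari, Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51 (2023).
6. Z. Bu, J. Klusowski, C. Rush, W. Su. Algorithmic analysis and statistical estimation of SLOPE via approximate message passing. *IEEE Trans. Inform. Theory* 67 (2021).
7. H. Hu, Y. M. Lu. SLOPE for sparse linear regression: asymptotics and optimal regularization. arXiv:1903.11582.
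8. Q. Han, Y. Shen. Universality of regularized regression estimators in high dimensions. *Ann. Statist.* 51 (2023).
9. M. Lovig, T. Wang, Z. Fan. On universality of non-separable approximate message passing algorithms. arXiv:2506.23010.
10. T. Zhang, C. Louart, M. Tiomoko, Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.
11. Q. Zhou. Monte Carlo simulation for Lasso-type problems by estimator augmentation. *J. Amer. Statist. Assoc.* 109 (2014).
12. X. Tian Harris, S. Panigrahi, J. Markovic, N. Bi, J. Taylor. Selective sampling after solving a convex problem. arXiv:1609.05609.
13. A. Maillard, G. Ben Arous, G. Biroli. Landscape complexity for the empirical risk of generalized linear models. *Proc. MSML* (2020).
14. K. Asgari, A. Montanari, B. Saeed. Local minima of the empirical risk in high dimension: general theorems and convex examples. arXiv:2502.01953.
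15. M. Rudelson, R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* 218 (2008).
16. M. Rudelson, R. Vershynin. Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* 62 (2009).
17. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
18. P. C. Bellec, T. Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. arXiv:2312.13254.
19. K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32 (1986).
20. M. Bogdan, E. van den Berg, C. Sabatti, W. Su, E. Candès. SLOPE: adaptive variable selection via convex optimization. *Ann. Appl. Stat.* 9 (2015).
21. Ph. A. Martin, J. Piasecki. Aggregation dynamics in a self-gravitating one-dimensional gas. *J. Stat. Phys.* 84 (1996).
22. V. Vysotsky. Clustering in a stochastic model of one-dimensional gas. *Ann. Appl. Probab.* 18 (2008).
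23. A. Postnikov. Permutohedra, associahedra, and beyond. *Int. Math. Res. Not.* (2009).

## A Appendix

### A.1 Local limit bound

**Lemma A.1.** *Let $r$ satisfy (5), with $s=|r|/\sqrt n\asymp1$. Let $\tilde\xi_1,\dots,\tilde\xi_n$ be independent. Suppose that each has a density with respect to the law of $\xi$ whose logarithm is $\vartheta$-Lipschitz, where $\vartheta\le c$. Then, for all $a\in\mathbb R$,*
$$\mathbb E\,\phi_\eta\Big(a-n^{-1/2}\sum_ir_i\tilde\xi_i\Big)\le(2\pi s^2)^{-1/2}e^{O(\vartheta+n^{-1/2})}.$$

*Proof.* Each $\tilde\xi_i$ has variance $1+O(\vartheta)$ and bounded fourth moment. Its density is at least $c$ on $[-M_0,M_0]$. Let $\varphi_i$ be its characteristic function. Symmetrization gives the two bounds
$$1-|\varphi_i(\omega)|^2\ge(1-O(\vartheta))\omega^2-O(\omega^4),\qquad 1-|\varphi_i(\omega)|^2\ge c\chi(\omega).$$
Put $\Psi(\theta)=\prod_i|\varphi_i(\theta r_i/\sqrt n)|$. Using $|\varphi|\le e^{-(1-|\varphi|^2)/2}$ and (5), we obtain
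$$\Psi(\theta)\le\exp\Big(-(1-O(\vartheta))\frac{s^2\theta^2}2+O\Big(\frac{\theta^4\log^2n}n\Big)\Big),$$
and also $\Psi(\theta)\le e^{-c\min(\theta^2,n)}$ for $|\theta|\le\sqrt n/\eta$.

By Fourier inversion, the expectation is at most $(2\pi)^{-1}\int\Psi(\theta)e^{-\eta^2\theta^2/2}\,d\theta$. On $|\theta|\le\log n$, the first estimate gives the stated bound. On $\log n<|\theta|\le\sqrt n/\eta$, the second gives $O(e^{-c\log^2n})$. The remaining range contributes $O(e^{-n/2}/\eta)$. ∎

### A.2 Moments of the determinant

**Lemma A.2.** *Let $J$ be symmetric with eigenvalues $\lambda_j\in[0,1]$. For $q\ge1$ and $\zeta>0$,*
$$\|\det(\mathbb I-J+X^TXJ)\|_{L^q}\le e^{O(\sqrt{qn})}\,e^{n(\zeta-1-\log\zeta)}\det(\mathbb I-J+\zeta J).$$

*Proof.* Let $U$ have $k\le n$ orthonormal columns. By Cauchy–Binet, $n^k\det(U^TX^TXU)$ is a sum of $\binom nk$ squared $k\times k$ minors of $\Xi U$. Each squared minor is a product of squared distances from a row to the span of the preceding rows.

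For an orthogonal projection $P$ of rank $l$ and a row $\xi$ of $\Xi$, the variable $|P\xi|-\sqrt l$ has bounded sub-gaussian norm [17, Theorem 6.3.2]. Hence $\||P\xi|^2\|_{L^q}\le(\sqrt l+O(\sqrt q))^2$. By successive conditioning, each squared minor has $L^q$ norm at most $k!\,e^{O(\sqrt{qk})}$.

Since $(n\zeta)^{n-k}/(n-k)!\le e^{n\zeta}$ and $n!\le e\sqrt n\,(n/e)^n$, it follows that
$$\|\det(U^TX^TXU)\|_{L^q}\le e^{O(\sqrt{qn})}\frac{n!}{(n-k)!\,n^k}\le e^{O(\sqrt{qn})}e^{n(\zeta-1-\log\zeta)}\zeta^k.$$
For $k>n$ the determinant vanishes. Now expand in an eigenbasis of $J$, with $U_S$ the eigenvectors indexed by $S$:
$$\det(\mathbb I-J+X^TXJ)=\sum_S\prod_{j\in S}\lambda_j\prod_{j\notin S}(1-\lambda_j)\,\det(U_S^TX^TXU_S).$$
The triangle inequality completes the proof. ∎

### A.3 Proof of Proposition 2.1

We use a Hilbert space formulation as in [18]. For square integrable $u=u(Z)$, write $\|u\|^2=\mathbb E|u|^2/n$ and $\beta=\beta^0+C^{-1/2}u$. Define
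$$\Phi(u)=\sqrt{\sigma^2+\|u\|^2}-\mathbb E\langle Z,u\rangle/n,\qquad \mathcal M(u)=\tfrac12\Phi(u)_+^2+\mathbb EF(u)/n.$$
The functional $\mathcal M$ is convex and continuous, and $\mathcal M(0)=O(1)$. Truncating the coordinates of $C^{1/2}Z$ at level $a$ gives
$$\mathbb E\langle Z,u\rangle/n\le a\,\mathbb E\|\beta\|_1/n+\delta(a)(1+\|u\|), \tag{13}$$
where $\delta(a)\to0$ as $a\to\infty$, uniformly in $n$.

On $\{\mathcal M\le\mathcal M(0)\}$, both $\Phi_+$ and $\mathbb E\|\beta\|_1/n$ are bounded. By (13), so is $\|u\|$. Hence $\mathcal M$ has a minimizer $u$. Put $\tau_*=\sqrt{\sigma^2+\|u\|^2}$ and $s_*=\Phi(u)_+$. Both are $O(1)$.

Optimality gives $z=s_*(Z-u/\tau_*)\in\partial F(u)$ almost surely. Since $f$ is a norm, $f(\beta)\le\langle z,C^{1/2}\beta\rangle$. Cauchy–Schwarz then gives $\mathbb E\|\beta\|_1/n\lesssim s_*$. Using (13) again,
$$s_*\ge\sigma-O(as_*)-O(\delta(a)).$$
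Taking $a$ large shows that $s_*\ge c$. With $\zeta_*=s_*/\tau_*$, the optimality condition says that $u=u_*(Z)$. The definitions of $\tau_*$ and $s_*$ are then exactly (2). ∎
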